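\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\title[Polish topologies and analytic diffeomorphisms]{On Polish topologies for groups of real-analytic diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{bigtheorem}{Theorem}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{obs}[theorem]{Observation}

\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
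\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{abstract}
A topological group is Polish if it is separable and completely metrizable. We prove that the group of real-analytic diffeomorphisms of a closed manifold of positive dimension admits no Polish group topology. In dimension at least two, it has a subgroup of size continuum which is discrete in every completely metrizable or locally compact Hausdorff group topology.

Along the way we show that every closed manifold of dimension at least two carries an analytic action of a group of affine transformations whose coefficients range over an infinite-dimensional ring of analytic functions.
\end{abstract}

\maketitle

\section{Introduction}

This paper settles, for closed manifolds, the real-analytic case of a basic problem about transformation groups: which of them can be made into Polish groups? The known negative results for groups acting on manifolds rely on elements of small support, and there are no such elements in the analytic category. We use instead a large metabelian subgroup, which we construct on an arbitrary closed manifold, and an infinite system of equations which has no analytic solution.

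Manifolds are closed, connected and real-analytic unless we say otherwise, and \emph{analytic} always means real-analytic. We write $\Diff^\omega(M)$ for the group of analytic diffeomorphisms of $M$ and $\Diff_0^\omega(M)$ for the subgroup of those which are smoothly isotopic to the identity. A group topology is \emph{Polish} if it is separable and completely metrizable.

Dudley \cite{Du} showed that uncountable free groups have no Polish group topology. The groups of homeomorphisms and of $C^r$ diffeomorphisms of a manifold, for $r=1,2,\dots,\infty$, have exactly one, by a theorem of Kallman \cite{Kal}. Cohen and Kallman \cite{CohKal} took up the problem for other degrees of regularity. On the interval the answer is positive for absolutely continuous homeomorphisms \cite{So} and for the classes $C^{r+AC}$ \cite{Coh}. It is negative for piecewise linear, bi-Lipschitz and $C^{1+\epsilon}$ maps \cite{CohKal} and for the class $C^{1+BV}$ \cite{Coh}. Mann \cite{Ma} proved that it is negative for the piecewise linear homeomorphisms of any compact PL manifold.

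These negative results begin by comparing an unknown topology with the compact-open one, using commutators of elements supported in small open sets. That step is unavailable for $\Diff^\omega(M)$, and we know of no manifold of positive dimension for which the analytic case is decided in the literature. The natural Lie group topology on $\Diff^\omega(M)$ \cite{Les} is not Polish, but this says little about the abstract group. For instance, its model space of analytic vector fields is abstractly isomorphic to the Polish group $\R$. We prove the following:

\begin{bigtheorem}\label{notPolish}
Let $M$ be a closed manifold of positive dimension and let $\Diff_0^\omega(M)\leq G\leq \Diff^\omega(M)$. Then $G$ admits no Polish group topology.

If $\dim M\geq 2$ then $G$ has an abelian subgroup of cardinality $2^{\aleph_0}$ which is discrete in every completely metrizable, and in every locally compact Hausdorff, group topology on $G$.
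\end{bigtheorem}

Large abelian groups of analytic diffeomorphisms are easy to find. As in Hirsch \cite[Theorem 2.1]{Hir}, one takes a vector field $X$ with a first integral $k$ and considers the flows of the fields $u(k)X$. Such a group does not obstruct a Polish topology by itself, for the reason just given. We need the multiplication of the functions $u$ to be visible in $G$ as well. On a product $B\times \R P^1$ it is visible in the group of maps $(x,t)\mapsto (x,e^{v(x)}t+u(x))$. Affine actions on compact surfaces were constructed by Turiel \cite{Tu}, but we need functional coefficients, and we need them on manifolds with no symmetry or product structure. They are supplied by our second result.

\begin{bigtheorem}\label{affine}
Let $M$ be a closed manifold of dimension at least two. There exist analytic functions $k,p,q$ on $M$ with $k$ nonconstant, an analytic vector field $H$, and a nonzero real polynomial $c$ such that
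$$
Hk=0,\qquad q\,Hp-p\,Hq=c(k).
$$
In particular, the nonzero vector fields $X=q^2H$ and $Y=pqH$ satisfy $Xk=Yk=0$ and $[X,Y]=c(k)X$.
\end{bigtheorem}

We first solve these equations on the two-sphere, in such a way that $k$ vanishes on a prescribed system of circles. We then lift the solution through a map $M\to S^2$ with controlled singularities. In dimension at least three this map comes from the wrinkling theorem of Eliashberg and Mishachev \cite{EM}. The circle requires a separate proof of Theorem \ref{notPolish}, based on Herman's linearization theorem.

Section \ref{Background} collects the results that we quote. In Section \ref{TheoremA} we prove Theorem \ref{notPolish} assuming Theorem \ref{affine}, whose proof occupies Section \ref{TheoremB}.

\section{Some background}\label{Background}

By Grauert's theorem \cite{Gr}, every manifold $M$ embeds analytically in a Euclidean space. Consequently smooth maps can be $C^\infty$ approximated by analytic ones, diffeomorphic manifolds are analytically diffeomorphic, and finitely many analytic vector fields span $TM$. Also, Cartan's Theorems A and B \cite{Ca} hold for the sheaf $\OO$ of analytic functions on $M$: a coherent $\OO$-module is generated by its global sections and has no higher cohomology. We use them in the following form.

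\begin{lemma}\label{Cartan}
A locally finitely generated submodule $\E\subseteq \OO^d$ is generated by finitely many global sections. For any such generators $e_1,\dots,e_r$ the following hold:
\begin{enumerate}
\item Every global section of $\E$ equals $\sum g_ie_i$ for some analytic functions $g_i$.
\item A smooth map $M\to\R^d$ which is locally a combination of sections of $\E$ with smooth coefficients equals $\sum g_ie_i$ for some smooth functions $g_i$.
\item Suppose $d=1$, and let $f$ be a smooth function which is analytic near the zero set $Z$ of $\E$. There are arbitrarily $C^\infty$ small smooth functions $\epsilon_i$ such that $f'=f+\sum\epsilon_ie_i$ is analytic on $M$ and $f'-f\in\E_x$ for all $x\in Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sheaf $\E$ is coherent, so finite generation follows from Cartan's Theorem A and compactness. Part (1) is Cartan's Theorem B applied to the kernel of $\OO^r\to\E$, and part (2) follows from a partition of unity. In part (3), $f$ defines a global section of $\OO/\E$, which lifts to an analytic function $f_0$ since $H^1(M,\E)=0$. By (2) we have $f=f_0+\sum g_ie_i$ with $g_i$ smooth. Put $f'=f_0+\sum g_i'e_i$, where $g_i'$ is an analytic approximation of $g_i$.
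\end{proof}

A critical point of a smooth map from an $n$-manifold to a surface is a \emph{fold point} if in suitable local coordinates the map is $(t,x)\mapsto (t,Q(x))$, with $Q$ a nondegenerate quadratic form in $n-1$ variables. For an analytic map the coordinates can be taken analytic. A circle of fold points is stable: after a $C^\infty$ small perturbation, the critical points near it again form a circle of fold points, $C^\infty$ close to the original one.

The next statement is contained in \cite[Theorem 2.3]{EGM}, a version of the wrinkling theorem \cite{EM}.

\begin{theorem}\label{wrinkling}
Let $N$ be a compact smooth manifold of dimension at least three, possibly with boundary. Let $\Phi:TN\to TS^2$ be a fiberwise surjective bundle map covering a map $f$, with $\Phi=df$ near $\partial N$. Then there is a smooth map $F:N\to S^2$, equal to $f$ near $\partial N$, whose critical set consists of finitely many circles of fold points, each of which is embedded by $F$.
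\end{theorem}

Write $R_t$ for the rotation of $S^1=\R/\Z$ by $t$. If $\tilde g$ is a lift of an orientation-preserving homeomorphism $g$ of $S^1$, then the translation number of $\tilde g+t$ is a continuous nondecreasing function of $t$ which takes every irrational value exactly once \cite[Section 11.1]{KH}. So for irrational $\alpha$ there is a unique $t_\alpha(g)\in\R/\Z$ such that $R_{t_\alpha(g)}g$ has rotation number $\alpha$. We need this case of Herman's theorem \cite{He}:

\begin{theorem}\label{Herman}
If the rotation number of $g\in\Diff_0^\omega(S^1)$ is a quadratic irrational $\alpha$, then $g$ is conjugate to $R_\alpha$ in $\Diff_0^\omega(S^1)$.
\end{theorem}

Finally, a subset of a Polish group is \emph{Souslin} if it is a continuous image of a Borel subset of a Polish space. Souslin sets are closed under products and countable unions, and they have the Baire property. Pettis's theorem says that if $B$ is nonmeager and has the Baire property, then $B^{-1}B$ is a neighborhood of the identity. See \cite[9.9, 14.4, 21.6]{Ke}.

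\section{Theorem \ref{notPolish}}\label{TheoremA}

Completeness enters through systems of equations
$$
y_m=a_mT_m(y_{m+1}),\qquad m\geq 0.
$$
Arguments of this kind go back to Specker \cite{Sp}, Higman \cite{Hig} and Dudley \cite{Du}. The lemma below follows Corson and Kazachkov \cite[Theorem 3.2]{CorKaz}, who treat the case in which the $T_m$ are power maps.

\begin{lemma}\label{nested}
Let $L$ be a completely metrizable or locally compact Hausdorff group. Consider sequences $a_0,T_0,a_1,T_1,\dots$ in which $a_m\in L$ and $T_m:L\to L$ is a continuous map with $T_m(1)=1$. One can assign to each initial segment $(a_0,T_0,\dots,a_{m-1},T_{m-1})$ a neighborhood $U_m$ of $1$ so that, whenever $a_m\in U_m$ for all $m$, we have
$$
\bigcap_{m\geq 0} a_0T_0\big(a_1T_1(\cdots a_mT_m(L)\cdots)\big)\neq\emptyset.
$$
\end{lemma}

\begin{proof}
For $j<m$ put $E_{j,m}(h)=a_jT_j(\cdots a_{m-1}T_{m-1}(h)\cdots)$. Suppose $d$ is a complete compatible metric. Choose $U_m$ so that $d(E_{j,m}(h),E_{j,m}(1))<2^{-m}$ for all $j<m$ and $h\in U_m$. Since $E_{j,m+1}(1)=E_{j,m}(a_m)$, the sequence $E_{j,m}(1)$ converges as $m\to\infty$ to some $y_j$. By continuity $y_j=a_jT_j(y_{j+1})$, so $y_0$ lies in the intersection.

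In the locally compact case choose each $U_m$ open with compact closure, in such a way that $a_mT_m(\overline{U_{m+1}})\subseteq U_m$ whenever $a_m\in U_m$. The nonempty compact sets $E_{0,m}(\overline{U_m})$ then decrease, and so they have a common point.
\end{proof}

Let $\dim M\geq 2$ and fix $k,p,q,c,X,Y$ as in Theorem \ref{affine}. Let $\mathcal R$ be the ring of analytic functions of a variable $s$ on the compact interval $k(M)$. For $u\in\mathcal R$ let $a(u)$ and $b(u)$ be the time-one maps of $u(k)X$ and $u(k)Y$. They lie in $\Diff_0^\omega(M)$. On the level set $\{k=s\}$ they agree with the time-$u(s)$ maps of $X$ and $Y$, so $a$ and $b$ are homomorphisms. The subgroup promised in Theorem \ref{notPolish} is
$$
A=\{a(u)\mid u\in\mathcal R\}.
$$

The set $\{q\neq 0\}$ is invariant under the flow of $X$, because $X$ vanishes on its complement. On this set the function $\varphi=p/q$ satisfies $X\varphi=c(k)$, and hence
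\begin{equation}\label{translation}
\varphi\circ a(u)=\varphi+c(k)u(k).
\end{equation}
In particular $a$ is injective and $|A|=2^{\aleph_0}$.

Fix a point $x_0$ at which none of $q$, $c(k)$ and $dk$ vanishes, and put $\lambda=k(x_0)$. Let $V$ be the group of all $g\in\Diff^\omega(M)$ with $k\circ g=k$. It acts on the ring $C^\omega(M)/(k-\lambda)^N$, and we write $V_N$ for the kernel of this action.

\begin{lemma}\label{structure}
The following hold:
\begin{enumerate}
\item Every analytic diffeomorphism which commutes with all elements of $A$ lies in $V$.
\item Let $w\in\mathcal R$ satisfy $|cw|<1$. There is $b_w\in V\cap\Diff_0^\omega(M)$ such that the map $T_w(y)=b_wyb_w^{-1}y^{-1}$ satisfies $T_w(a(u))=a(cwu)$ for all $u\in\mathcal R$. Moreover $T_w(V_N)\subseteq V_N$ for all $N$, and $T_w(V)\subseteq V_N$ if $(s-\lambda)^N$ divides $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Such a diffeomorphism $y$ preserves both $X$ and $kX$, so $(k\circ y^{-1}-k)X=0$. The field $X$ is nonzero on a dense set, and so $y\in V$.

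(2) Since $[X,Y]=c(k)X$, the time-$t$ map of $Y$ pushes $X$ forward to $e^{tc(k)}X$. Working on one level set of $k$ at a time, we get $b(v)a(u)b(v)^{-1}=a(e^{cv}u)$. The function $v=\log(1+cw)/c$ belongs to $\mathcal R$ and is divisible by $w$. With $b_w=b(v)$ we have $T_w(a(u))=a(cwu)$.

For an analytic function $h$ on $M$, the difference $h\circ b(v)-h$ is divisible by $v(k)$. Thus $b_w\in V_N$ when $(s-\lambda)^N$ divides $w$. Both remaining claims now follow because $V_N$ is normal in $V$.
\end{proof}

\begin{lemma}\label{discrete}
Let $\dim M\geq 2$ and $\Diff_0^\omega(M)\leq G\leq\Diff^\omega(M)$. Then $A$ is discrete in every completely metrizable or locally compact Hausdorff group topology on $G$.
\end{lemma}

\begin{proof}
Suppose that $A$ is not discrete, and let $L$ be its closure. Then $L$ is abelian, so $L\leq V$ by Lemma \ref{structure}. Each $T_w$ is continuous on $G$ and restricts to an endomorphism of $A$. It therefore restricts to a continuous endomorphism of $L$.

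Write $\rad(u)$ for the radius of convergence of the Taylor series of $u$ at $\lambda$. We claim that for every neighborhood $U$ of $1$ in $L$ and every $r>0$ there is $u\in\mathcal R$ with $a(u)\in U$ and $\rad(u)<r$. Take
$$
w(s)=\epsilon\exp\Big(\frac{1}{(s-\lambda)^2+r^2/4}\Big),
$$
with $\epsilon>0$ so small that $|cw|<1$ on $k(M)$. As $A$ is not discrete, there is $u\neq 0$ such that both $a(u)$ and $T_w(a(u))=a(cwu)$ lie in $U$. If $\rad(u)$ and $\rad(cwu)$ were both at least $r$, then $w$ would extend meromorphically to the disc $|s-\lambda|<r$. But $w$ has an essential singularity at $\lambda+ir/2$. This proves the claim.

Choose $r_0>0$ so that $c$ has no complex zero within distance $r_0$ of $\lambda$. We recursively choose $u_m\in\mathcal R$, integers $N_m>l_m\geq m$, and $w_m=\epsilon_m(s-\lambda)^{N_m}$, where $\epsilon_m>0$ is small enough that $|cw_m|<1$. We put
$$
a_m=a(u_m),\qquad T_m=T_{w_m},\qquad S_m=\sum_{j=0}^m (cw_0)\cdots(cw_{j-1})u_j,
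$$
and $S_{-1}=0$. At stage $m$, Lemma \ref{nested} provides a neighborhood $U_m$. By the claim we may choose $u_m$ with $a_m\in U_m$ and
$$
\rad(u_m)<\min\{r_0,\ \rad(S_{m-1}),\ 1/(m+1)\}.
$$
The coefficient of $u_m$ in $S_m$ is a polynomial with no zero other than $\lambda$ in the disc $|s-\lambda|<r_0$. Hence $\rad(S_m)=\rad(u_m)<1/(m+1)$. We can thus choose $l_m\geq m$ so that the $l_m$-th Taylor coefficient of $S_m$ at $\lambda$ exceeds $(m+1)^{l_m}$ in absolute value. Finally we choose any $N_m>l_m$.

Let $y$ belong to the intersection in Lemma \ref{nested}. The $T_j$ are endomorphisms of $L$, so for each $m$ there is $y'\in L$ with
$$
y=a(S_m)\cdot (T_0\circ\cdots\circ T_m)(y').
$$
By Lemma \ref{structure} this gives $y\in a(S_m)V_{N_m}$. In particular $y(x_0)=a(S_0)(x_0)$, and $q$ does not vanish at this point. Let $\eta$ be a germ of an analytic arc with $\eta(\lambda)=x_0$ and $k(\eta(s))=s$. Then
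$$
\hat y(s)=\frac{\varphi(y(\eta(s)))-\varphi(\eta(s))}{c(s)}
$$
is analytic at $\lambda$. The functions $p\circ y$ and $q\circ y$ agree with $p\circ a(S_m)$ and $q\circ a(S_m)$ modulo $(k-\lambda)^{N_m}$. So \eqref{translation} shows that $\hat y\equiv S_m$ modulo $(s-\lambda)^{N_m}$. For every $m$, then, the $l_m$-th Taylor coefficient of $\hat y$ exceeds $(m+1)^{l_m}$ in absolute value. The Taylor series of $\hat y$ has radius of convergence zero, a contradiction.
\end{proof}

On the circle we use rotation numbers to compare a Polish topology with the uniform one. The argument then ends with a Baire category count, as in \cite{CohKal}.

\begin{lemma}\label{finer}
Every Polish group topology $\tau$ on $\Diff_0^\omega(S^1)$ contains the topology of uniform convergence.
\end{lemma}

\begin{proof}
Souslin sets and the Baire property refer to $\tau$, while $\R/\Z$ has its usual topology. The rotation group is the centralizer of an irrational rotation, so it is $\tau$-closed. The set $\mathcal C$ of conjugates of nontrivial rotations is therefore Souslin.

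Identify $S^1$ with the unit circle, and let $h_\ell$ be the M\"obius map with matrix $\left(\begin{smallmatrix}\cosh\ell&\sinh\ell\\ \sinh\ell&\cosh\ell\end{smallmatrix}\right)$. The map $R_th_\ell$ lies in $\mathcal C$ exactly when it is elliptic, that is, when $|\cos\pi t|<1/\cosh\ell$. These open arcs shrink to the point $1/2$ as $\ell\to\infty$. Taking translates and countable unions, we see that $\{R_t\mid t\in O\}$ is Souslin for every open $O\subseteq\R/\Z$.

Let $\alpha$ be a quadratic irrational. By Theorem \ref{Herman}, the set $t_\alpha^{-1}(O)$ is the product of $\{R_{-t}\mid t\in O\}$ with the conjugacy class of $R_\alpha$. So $t_\alpha$ is Baire measurable. The translation number of $\tilde g+t$ is zero exactly when $t$ lies between
$$
m_-(\tilde g)=\min_x\,(x-\tilde g(x))\quad\text{and}\quad m_+(\tilde g)=\max_x\,(x-\tilde g(x)).
$$
Hence $t_{\pm\sqrt2/j}(g)$ tends to $m_\pm(\tilde g)$ modulo $1$ as $j\to\infty$. The classes of $m_\pm$ modulo $1$ are thus Baire measurable functions of $g$. So is the real number $m_+-m_-$, because it lies in $[0,1)$.

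Let $B_\epsilon$ be the set of those $g$ which have a lift with $|m_+|<\epsilon$ and $m_+-m_-<\epsilon$. We have shown that $B_\epsilon$ has the Baire property. It lies between the uniform balls of radii $\epsilon/2$ and $2\epsilon$ about the identity. Countably many of its translates cover the group, so it is nonmeager. By Pettis's theorem $B_\epsilon^{-1}B_\epsilon$ is a $\tau$-neighborhood of the identity, and it lies in the uniform ball of radius $4\epsilon$.
\end{proof}

\begin{lemma}\label{circle}
Neither $\Diff_0^\omega(S^1)$ nor $\Diff^\omega(S^1)$ admits a Polish group topology.
\end{lemma}

\begin{proof}
By Theorem \ref{Herman}, each element of $\Diff_0^\omega(S^1)$ is the product of a rotation and a conjugate of a rotation. So this subgroup of index two is the set of products of two squares in $\Diff^\omega(S^1)$. In a Polish topology on $\Diff^\omega(S^1)$ it would be Souslin and nonmeager, hence open. It is therefore enough to treat $G=\Diff_0^\omega(S^1)$.

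Suppose $G$ has a Polish group topology. Let $K_n$ be the set of $g\in G$ whose derivative extends holomorphically to the strip $|\Im z|<1/n$ and is bounded there by $n$. These sets cover $G$. They are closed by Montel's theorem and Lemma \ref{finer}. So some $K_n$ has nonempty interior, and $G=\bigcup_j K_ng_j$ for a sequence $g_j$.

Fix $0<r<1/n$. Let $\mathcal B$ be the real Banach space of bounded $1$-periodic holomorphic functions on $|\Im z|<r$ which are real on $\R$. For $u$ in a small closed ball of $\mathcal B$, the map $\id+u$ defines an element of $G$. By the Baire category theorem there are an index $j$ and an open ball of $\mathcal B$ on which $\id+u\in K_ng_j$. Let $h$ be a lift of $g_j^{-1}$. Taking differences, we find that $u\mapsto u\circ h$ is a bounded linear map from $\mathcal B$ to the bounded holomorphic functions on $|\Im z|<1/n$.

Apply this to $\cos 2\pi lz$ and $\sin 2\pi lz$ for $l\geq1$. The function $E=e^{2\pi ih}$ and its reciprocal extend holomorphically to $|\Im z|<1/n$, and $|E|^{\pm l}\leq Ce^{2\pi lr}$ there, with $C$ independent of $l$. Hence $|\log|E||\leq 2\pi r$. But $E$ has winding number one, so the mean of $\log|E|$ on the line $\Im z=y$ is $-2\pi y$. Taking $r<y<1/n$ gives a contradiction.
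\end{proof}

\begin{proof}[Proof of Theorem \ref{notPolish}]
The circle is covered by Lemma \ref{circle}. In higher dimensions the second assertion is Lemma \ref{discrete}. It implies the first, since a discrete subspace of a Polish space is countable.
\end{proof}

Our argument shows only that a particular subgroup is discrete, and the construction of that subgroup uses compactness. We do not know the answers to the following.

\begin{question}
Is every completely metrizable group topology on $\Diff^\omega(M)$ discrete? Does Theorem \ref{notPolish} hold for all noncompact manifolds?
\end{question}

\section{Theorem \ref{affine}}\label{TheoremB}

Let $\sigma$ be the standard area form on $S^2$. For an analytic map $F:M\to S^2$, the \emph{Jacobian ideal} $\J_F\subseteq\OO$ is the ideal sheaf generated locally by the coefficients of $F^*\sigma$. Its zero set is the critical set of $F$.

\begin{definition}
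A \emph{configuration} in $S^2$ consists of
\begin{enumerate}
\item finitely many embedded analytic circles, pairwise transverse and without triple points, whose union we denote by $\Delta$;
\item a finite set $P\subseteq S^2\setminus\Delta$, with a complex-valued real-analytic chart $z$ centered at each of its points.
\end{enumerate}
Its \emph{local equation} at a point of $\Delta$ is the product of local defining functions of the circles through that point. Its local equation at a point of $P$ is $|z|^2$.
\end{definition}

\begin{definition}
An analytic map $F:M\to S^2$ is \emph{tame} if it has a regular point and there is a configuration with the following property: for every critical point $x$ we have $F(x)\in\Delta\cup P$, and the local equation $h$ at $F(x)$ satisfies $h\circ F\in\J_{F,x}$.
\end{definition}

\begin{obs}\label{models}
The condition $h\circ F\in\J_{F,x}$ holds in each of the following situations.
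\begin{enumerate}
\item The point is a fold point, and the nearby critical points are mapped into one circle of $\Delta$. Indeed, the normal form shows that $\J_F$ is the ideal of all functions which vanish on the critical curve.
\item We have $z\circ F=w^e$ in a chart $w$ with values in $\C$. Here $\J_F$ is generated by $|w|^{2e-2}$.
\item We have $z\circ F=\Lambda(w)=w_1^2+\dots+w_m^2$ in a chart with values in $\C^m$. Here $d\Lambda\wedge d\bar\Lambda=4\sum w_j\bar w_l\,dw_j\wedge d\bar w_l$. So $\J_F\otimes\C$ is generated by the functions $w_j\bar w_l$, and it contains $|\Lambda|^2=\sum(w_j\bar w_l)^2$.
\end{enumerate}
\end{obs}

We begin with the construction on the sphere. Given a function $\delta$ on $S^2$, let $\xi$ be its Hamiltonian vector field, defined by $d\delta\wedge dh=(\xi h)\sigma$ for all $h$.

\begin{lemma}\label{sphere}
For every configuration there are analytic functions $\delta,p,q$ on $S^2$, with $\delta$ nonconstant, such that
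\begin{enumerate}
\item at each point of $\Delta\cup P$ the local equation divides $\delta(\delta^2-1)$;
\item the function $W=p\,\xi q-q\,\xi p$ divides a power of $\delta(\delta^2-1)$ in $C^\omega(S^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We are free to enlarge the configuration. After adding round circles in general position, we may assume that $\Delta$ is connected, consists of circles $C_1,\dots,C_r$ with $r\geq2$, and separates the points of $P$ from each other. The components of $S^2\setminus\Delta$ are then open discs. After adding points, each of them contains exactly one point of $P$.

Each $C_j$ separates the sphere, so it is the regular zero set of a smooth function. Apply Lemma \ref{Cartan}(2) to the ideal sheaf of $C_j$ and approximate the coefficients by analytic functions. This shows that $C_j$ is the regular zero set of an analytic function $f_j$.

\emph{Step 1: the function $\delta$.} Near $\Delta$, the only critical points of $f=f_1\cdots f_r$ are the crossings of $\Delta$, which are nondegenerate saddles. For small $\epsilon$ the set $\{|f|\geq\epsilon\}$ consists of one closed disc in each component of $S^2\setminus\Delta$. Redefine $f$ inside each of these discs, keeping its sign, so that its only critical point there is the point of $P$, near which it equals $\pm(1-|z|^2)$. The result is a Morse function $uf$, where $u$ is smooth, positive, and analytic near $P$.

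Apply Lemma \ref{Cartan}(3) to $u$ and to the ideal sheaf which is generated by $|z|^2$ near $P$ and equals $\OO$ elsewhere. We obtain an analytic Morse function $\delta=u'f$ with $u'>0$ and with the same critical points as $uf$. Near a point of $P$ it has the form $\pm(1-v|z|^2)$ with $v$ analytic and positive. Replacing $z$ by $\sqrt v\,z$, we may assume that $\delta=\pm(1-|z|^2)$ there. Condition (1) holds.

\emph{Step 2: smooth functions $p,q$ near $\Delta$.} Put $\Pi=f_1f_2^2\cdots f_r^r$. The field $\xi$ is tangent to each $C_j$, so $\xi f_j/f_j$ is analytic, and so is $\mu=\xi\Pi/\Pi$. At a crossing of $C_j$ and $C_l$ the field $\xi$ vanishes, and $\delta$ is a unit multiple of $f_jf_l$. The functions $\xi f_j/f_j$ and $\xi f_l/f_l$ take opposite nonzero values at this point. As $j\neq l$, it follows that $\mu\neq0$ at every crossing.

We claim that there is a smooth function $\theta$ from a neighborhood of $\Delta$ to $\R/2\pi\Z$ such that
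\begin{equation}\label{Riccati}
\xi\theta-\mu\sin\theta\cos\theta>0.
\end{equation}
It is enough to arrange this on $\Delta$. Near a crossing let $\theta$ be the constant $\pm\pi/4$ whose sign is opposite to that of $\mu$. Each edge of $\Delta$ is an orbit of $\xi$ running from one crossing to another, and we parametrize it by the time $t\in\R$. Take $T$ so large that on each of the two rays $|t|\geq T$ the function $\mu$ has the same sign as at the corresponding crossing. On the edge choose $\theta$ nondecreasing and such that
\begin{itemize}
\item it has the prescribed constant values for $|t|\geq T+1$;
\item it varies by less than $\pi/4$ on each of $[-T-1,-T]$ and $[T,T+1]$;
\item $d\theta/dt>\max|\mu|$ on $[-T,T]$.
\end{itemize}
This is possible because the total increase of $\theta$ is prescribed only modulo $2\pi$. For $|t|\geq T$ we have $\mu\sin\theta\cos\theta<0$, so \eqref{Riccati} holds on the whole edge. Extending $\theta$ over tubular neighborhoods of the edges proves the claim.

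Near $\Delta$ put $p=\Pi\cos\theta$ and $q=\sin\theta$. Then $W$ is the product of $\Pi$ and the left side of \eqref{Riccati}.

\emph{Step 3: extension over the discs.} Let $D$ be a component of $S^2\setminus\Delta$. On $D\setminus P$ we have smooth coordinates $|\delta|\in(0,1)$ and $\vartheta\in\R/2\pi\Z$, where $\vartheta=\arg z$ near the point of $P$. In these coordinates $\xi$ is a nowhere zero multiple of $\partial_\vartheta$.

For small $|\delta|$ write $p+iq=\rho e^{i\psi}$ with $\rho>0$. Then $W=\rho^2\,\xi\psi$, so $\partial_\vartheta\psi\neq0$. Replacing $z$ by $\bar z$ and $\vartheta$ by $-\vartheta$ if necessary, we have $\partial_\vartheta\psi>0$. Thus $\psi=N\vartheta+\psi_0$ for an integer $N\geq1$, depending on $D$, and a real-valued function $\psi_0$. Multiply $\psi_0$ by a cutoff function of $|\delta|$ which takes values in $[0,1]$ and equals $1$ near $0$. This extends $\psi$ over $D\setminus P$ with $\partial_\vartheta\psi>0$. Extend $\rho$ to a positive function which equals $|z|^N$ near $P$.

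We now have smooth functions $p,q$ on $S^2$ such that $p+iq=z^N$ near each point of $P$, and $W/\Pi$ is smooth and nowhere zero on $S^2\setminus P$.

\emph{Step 4: analytic approximation.} Let $\E\subseteq\OO^2$ be the sheaf of pairs $(p,q)$ such that $\Pi$ divides $p$, and $z^N$ divides $p+iq$ at each point of $P$. It is locally free of rank two. By Lemma \ref{Cartan}(2) our smooth pair equals $\sum g_je_j$, where the $e_j$ are global sections of $\E$. Replace the $g_j$ by $C^1$ close analytic functions.

Away from $P$, writing $p=\Pi p'$, we have
$$
W/\Pi=p'\,\xi q-q\,\xi p'-\mu p'q.
$$
Near a point of $P$, writing $p+iq=z^Nw$, we have
$$
W/|z|^{2N}=N|w|^2\,\xi\vartheta+\Im(\bar w\,\xi w).
$$
Here $\xi\vartheta$ extends analytically and without zeros to $z=0$, since $d\delta\wedge d\vartheta$ is a nonzero constant multiple of $d\Re z\wedge d\Im z$. Both right sides depend continuously on the $g_j$ in the $C^1$ topology, and they had no zeros before the approximation. So for the analytic pair, $W$ is everywhere locally a unit times $\Pi$ or a unit times $|z|^{2N}$. This gives (2).
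\end{proof}

It remains to find tame maps. For surfaces we can write them down.

\begin{lemma}\label{surfaces}
Every closed surface $M$ admits a tame map.
\end{lemma}

\begin{proof}
We may use any analytic model of $M$. If $M$ is orientable, take a nonconstant meromorphic function on a Riemann surface and apply Observation \ref{models}(2).

Suppose $M$ is nonorientable with Euler characteristic $2-g$. The compact Riemann surface of $w^2=-\prod_{j=1}^g(\zeta^2+j^2)$ has genus $g-1$. Complex conjugation acts freely on it, and the quotient is $M$. The map
$$
F=\frac{(2\Re\zeta,\ |\zeta|^2-1)}{|\zeta|^2+1}\in\R^2\subseteq S^2
$$
descends to $M$. As a function of $\zeta$, it maps the upper half-plane diffeomorphically onto the open unit disc and has folds along $\R\cup\{\infty\}$. The branch values $\zeta=\pm ij$ are not real. So the critical points of $F$ are fold points over the unit circle, together with branch points over $g$ distinct points of the open disc. Observation \ref{models}(1) and (2) apply.
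\end{proof}

In higher dimensions we first construct a smooth map. Thom and Levine showed that a closed manifold has a map to the plane with only fold singularities exactly when its Euler characteristic is even, see \cite{Lev}. We need in addition that the image of each critical circle is embedded, and we must allow odd Euler characteristic.

Fix an orientation-preserving stereographic chart $\iota:\C\to S^2$, and define
$$
\kappa:(\R/2\pi\Z)\times\R\to S^2,\qquad \kappa(t,s)=\iota(e^{2it-s}).
$$
This is an orientation-preserving local diffeomorphism which wraps $\{s=0\}$ twice around a round circle.

\begin{lemma}\label{smoothmap}
If $n=\dim M\geq3$, there is a smooth map $F_1:M\to S^2$ whose critical set has finitely many components, each of one of these types:
\begin{enumerate}
\item[(a)] a circle of fold points which is embedded by $F_1$;
\item[(b)] a circle $\gamma$ near which $F_1=\kappa\circ\pi$, where $\gamma$ consists of fold points of $\pi$ and is mapped by $\pi$ diffeomorphically onto $\{s=0\}$;
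\item[(c)] a point near which $F_1=\iota\circ\Lambda$ in an analytic chart, with $\Lambda$ as in Observation \ref{models}(3).
\end{enumerate}
\end{lemma}

\begin{proof}
We construct a pair of $1$-forms $\alpha=(\alpha_1,\alpha_2):TM\to\R^2=\C$, and turn it into a bundle map to which Theorem \ref{wrinkling} applies.

\emph{Step 1: the form $\alpha_1$.} Suppose that $n$ is even. The function $\Re\Lambda$ on a ball has a single critical point, and it is nondegenerate. Next let $Q$ be a nondegenerate quadratic form of index $j$ with $|Q|\leq1$ on the disc $D^{n-1}$, and consider the map $(t,x)\mapsto(2+Q(x))e^{it}$ on $(\R/2\pi\Z)\times D^{n-1}$. Its critical set is a circle of fold points which it embeds. Its real part has two critical points, of Morse indices $j+1$ and $n-1-j$. Their total contribution to the Poincar\'e--Hopf sum is $2(-1)^{j+1}$.

Place finitely many disjoint copies of these models in $M$, using an analytic chart for $\Lambda$, so that the contributions add up to $\chi(M)$. Let $K$ be the union of their domains. If $n$ is odd then $\chi(M)=0$, and we take $K=\emptyset$.

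Near $K$ let $\alpha$ be the differential of the model maps, and extend $\alpha_1$ generically to $M$. The indices of the new zeros add up to $0$. Since $M\setminus K$ is connected, these zeros lie in a ball disjoint from $K$, and by Hopf's degree theorem they can be removed. So we may assume that $\alpha_1$ has no zeros outside $K$.

\emph{Step 2: the form $\alpha_2$.} The models are submersions near $\partial K$. Extend $\alpha_2$ so that, outside $K$, it defines a section of the rank $n-1$ bundle $T^*M/\R\alpha_1$ which is transverse to zero. Outside $K$ the pair $\alpha$ then fails to be surjective only on finitely many circles. We put it in normal form near each such circle $\gamma$.

Subtracting a multiple of $\alpha_1$ near $\gamma$, we may assume that $\alpha_2$ vanishes at all points of $\gamma$. Identify a neighborhood of $\gamma$ with its normal bundle $\nu$, written as the mapping torus of an orthogonal matrix. This gives coordinates $t\in\R/2\pi\Z$ along $\gamma$ and $x$ in the fibers. Define an endomorphism $g$ of $T^*M|_\gamma$ by
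$$
g(dt)=\alpha_1,\qquad g(\langle v,dx\rangle)=\partial_v\alpha_2\quad(v\in\nu).
$$
It is invertible by transversality. Reversing the coordinate $t$ changes the sign of $\det g$, so we may assume that $\det g<0$.

Send each line in $\R^{n-1}$ to the reflection of $\R^n$ along it. This maps $\R P^{n-2}$ to the space $GL_n^-(\R)$ of matrices of negative determinant. Both spaces are connected. The map is surjective on fundamental groups, because it takes $\R P^1$ homeomorphically onto the nonidentity component of $O(2)$. As $\gamma$ is one-dimensional, $g$ is therefore homotopic through automorphisms to a field $S$ of reflections along lines in $\nu$. Put
$$
\pi(t,x)=\big(t,\tfrac12\langle S_tx,x\rangle\big).
$$
This map is as in (b), and $d\pi=(dt,\ \langle S_tx,dx\rangle+O(|x|^2))$.

Since $Sg^{-1}$ is homotopic to the identity, it extends to an automorphism of $T^*M$ which is the identity outside a small neighborhood of $\gamma$. Apply this automorphism to $\alpha_1$ and $\alpha_2$. The set where they are dependent is unchanged, and now
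$$
\alpha_1=dt+O(|x|),\qquad \alpha_2=\langle S_tx,dx\rangle+O(|x|^2).
$$
For any convex combination of $\alpha$ and $d\pi$, the wedge product of the two components is $dt\wedge\langle S_tx,dx\rangle+O(|x|^2)$, which is nonzero for small $x\neq0$. So a cutoff function makes $\alpha=d\pi$ near $\gamma$ without creating new degenerate points.

\emph{Step 3: passing to the sphere.} Let $\mathcal F$ be the space of orientation-preserving linear isomorphisms from $\R^2$ to tangent planes of $S^2$. It is homotopy equivalent to $SO(3)$, so it is connected and has fundamental group $\Z/2$. Define a map $E$ to $\mathcal F$ as follows. Near $K$ it is $d\iota$, taken at the value of the model map. Near each $\gamma$ it is $d\kappa$, taken at the value of $\pi$.

The first of these maps factors through $\C$. The second restricts on $\gamma$ to a loop traversed twice. So both are null-homotopic, and $E$ extends to a smooth map $M\to\mathcal F$.

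The bundle map $\Phi=E\circ\alpha:TM\to TS^2$ is surjective away from the circles $\gamma$ and the critical sets of the models. Near these sets it is the differential of a map of type (a), (b) or (c). Remove small open tubular neighborhoods of them and apply Theorem \ref{wrinkling} to what is left. The additional critical circles are of type (a).
\end{proof}

\begin{lemma}\label{tame}
Every closed manifold $M$ of dimension at least three admits a tame map.
\end{lemma}

\begin{proof}
Take $F_1$ from Lemma \ref{smoothmap}. Any sufficiently small perturbation of $F_1$ near a component of the critical set can be cut off in a region of regular points without creating critical points. We make two such changes.

First, near each circle of type (b), approximate $\pi$ by an analytic map. Its critical circle is mapped diffeomorphically onto the graph of a small analytic function $s=s_0(t)$. Composing with $(t,s)\mapsto(t,s-s_0(t))$, we may assume that $\pi$ is analytic near its critical circle and is still as in (b).

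Second, near each component compose $F_1$ with a small generic rotation of $S^2$, chosen independently for the different components. The images of the critical circles are now embedded circles which are pairwise transverse and have no triple points. The critical values of type (c) are distinct and lie off these circles.

Let $Z$ be the union of the components of types (b) and (c). The map $F_1$ is analytic near $Z$. Let $\I$ be the ideal sheaf which equals $\J_{F_1}$ near $Z$ and $\OO$ elsewhere, and let $e_1,\dots,e_r$ be global generators of $\I^3$. Regard $S^2$ as the unit sphere in $\R^3$ and apply Lemma \ref{Cartan}(3) to the coordinates of $F_1$. We get an analytic map $F_2=F_1+\sum\epsilon_je_j$, with the $\epsilon_j$ as $C^\infty$ small as we like. We claim that $F=F_2/|F_2|$ is tame.

On a fixed neighborhood of $Z$, the quantities $|e_j|$ and $|de_j|$ are bounded by a constant multiple of $|F_1^*\sigma|$. For small $\epsilon_j$ we therefore have
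$$
|F^*\sigma-F_1^*\sigma|\leq\tfrac12|F_1^*\sigma|
$$
on this neighborhood, and the critical set of $F$ in it is exactly $Z$. Outside this neighborhood, by stability, the critical set of $F$ consists of analytic circles of fold points close to those of type (a). Their images are embedded analytic circles, and general position is preserved. So the critical values of $F$ form a configuration, where at a value of type (c) we use the chart inverse to the rotated $\iota$.

At the critical points outside $Z$, Observation \ref{models}(1) applies. Let $x\in Z$. Then $F\equiv F_1$ modulo $\I_x^3$, so $F^*\sigma\equiv F_1^*\sigma$ modulo $\I_x^2$. Hence $\J_{F,x}+\I_x^2=\I_x$, and Nakayama's lemma gives $\J_{F,x}=\I_x$. If $h$ is the local equation at $F(x)=F_1(x)$, then $h\circ F_1\in\I_x$ by Observation \ref{models}(1) or (3). Since $h\circ F\equiv h\circ F_1$ modulo $\I_x$, we conclude that $h\circ F\in\J_{F,x}$.
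\end{proof}

\begin{proof}[Proof of Theorem \ref{affine}]
By Lemmas \ref{surfaces} and \ref{tame} there is a tame map $F:M\to S^2$. Apply Lemma \ref{sphere} to its configuration, and denote the resulting functions by $\delta,p_0,q_0$, with $W=p_0\,\xi q_0-q_0\,\xi p_0$. Put
$$
k=\delta\circ F,\qquad p=p_0\circ F,\qquad q=q_0\circ F.
$$
The function $k$ is nonconstant because the image of $F$ has nonempty interior. By tameness and Lemma \ref{sphere}(1), the function $k(k^2-1)$ is a global section of $\J_F$.

Let $Z_1,\dots,Z_d$ be analytic vector fields spanning $TM$. The functions $F^*\sigma(Z_j,Z_l)$ generate $\J_F$. So by Lemma \ref{Cartan}(1) there are analytic functions $g_{jl}$ with
$$
k(k^2-1)=\sum_{j,l} g_{jl}\,F^*\sigma(Z_j,Z_l).
$$
Define $H_0=\sum g_{jl}\big((Z_jk)Z_l-(Z_lk)Z_j\big)$. For every smooth function $h$ on $S^2$ we have
$$
H_0(h\circ F)=\sum_{j,l} g_{jl}\,F^*(d\delta\wedge dh)(Z_j,Z_l)=k(k^2-1)\cdot(\xi h)\circ F.
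$$
Thus $H_0k=0$ and $q\,H_0p-p\,H_0q=-k(k^2-1)\cdot W\circ F$.

By Lemma \ref{sphere}(2) there are an analytic function $W'$ and an integer $m\geq0$ with $WW'=(\delta(\delta^2-1))^m$. The field $H=-(W'\circ F)H_0$ satisfies the two required equations with $c(s)=(s(s^2-1))^{m+1}$.

Since $c(k)$ is not identically zero, none of $p$, $q$ and $H$ is, and so $X$ and $Y$ are nonzero by analyticity. Finally,
$$
[X,Y]=\big(q^2H(pq)-pq\,H(q^2)\big)H=q^2(q\,Hp-p\,Hq)H=c(k)X. \qedhere
$$
\end{proof}

\begin{thebibliography}{CohKal}

\bibitem[Ca]{Ca} H. Cartan, \emph{Vari\'et\'es analytiques r\'eelles et vari\'et\'es analytiques complexes}, Bull. Soc. Math. France 85 (1957), 77--99.

\bibitem[Coh]{Coh} M. P. Cohen, \emph{Polishability of some groups of interval and circle diffeomorphisms}, arXiv:1709.04523.

\bibitem[CohKal]{CohKal} M. P. Cohen, R. R. Kallman, \emph{$\mathrm{PL}_+(I)$ is not a Polish group}, arXiv:1407.7910.

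\bibitem[CorKaz]{CorKaz} S. M. Corson, I. Kazachkov, \emph{On preservation of automatic continuity}, Monatsh. Math. 191 (2020), 37--52.

\bibitem[Du]{Du} R. M. Dudley, \emph{Continuity of homomorphisms}, Duke Math. J. 28 (1961), 587--594.

\bibitem[EGM]{EGM} Y. Eliashberg, S. Galatius, N. Mishachev, \emph{Madsen--Weiss for geometrically minded topologists}, Geom. Topol. 15 (2011), 411--472. Numbering as in arXiv:0907.4226.

\bibitem[EM]{EM} Y. Eliashberg, N. Mishachev, \emph{Wrinkling of smooth mappings and its applications I}, Invent. Math. 130 (1997), 345--369.

\bibitem[Gr]{Gr} H. Grauert, \emph{On Levi's problem and the imbedding of real-analytic manifolds}, Ann. of Math. 68 (1958), 460--472.

\bibitem[He]{He} M. R. Herman, \emph{Sur la conjugaison diff\'erentiable des diff\'eomorphismes du cercle \`a des rotations}, Publ. Math. IH\'ES 49 (1979), 5--233.

\bibitem[Hig]{Hig} G. Higman, \emph{Unrestricted free products, and varieties of topological groups}, J. London Math. Soc. 27 (1952), 73--81.

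\bibitem[Hir]{Hir} M. W. Hirsch, \emph{Smooth actions of Lie groups and Lie algebras on manifolds}, arXiv:1204.1690.

\bibitem[Kal]{Kal} R. R. Kallman, \emph{Uniqueness results for homeomorphism groups}, Trans. Amer. Math. Soc. 295 (1986), 389--396.

\bibitem[KH]{KH} A. Katok, B. Hasselblatt, \emph{Introduction to the modern theory of dynamical systems}, Cambridge University Press, 1995.

\bibitem[Ke]{Ke} A. S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem[Les]{Les} J. Leslie, \emph{On the group of real analytic diffeomorphisms of a compact real analytic manifold}, Trans. Amer. Math. Soc. 274 (1982), 651--669.

\bibitem[Lev]{Lev} H. I. Levine, \emph{Elimination of cusps}, Topology 3, suppl. 2 (1965), 263--296.

\bibitem[Ma]{Ma} K. Mann, \emph{$\mathrm{PL}(M)$ admits no Polish group topology}, Fund. Math. 238 (2017), 285--295.

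\bibitem[So]{So} S. Solecki, \emph{Polish group topologies}, in Sets and proofs, London Math. Soc. Lecture Note Ser. 258, Cambridge University Press, 1999, 339--364.

\bibitem[Sp]{Sp} E. Specker, \emph{Additive Gruppen von Folgen ganzer Zahlen}, Portugal. Math. 9 (1950), 131--140.

\bibitem[Tu]{Tu} F.-J. Turiel, \emph{Analytic actions on compact surfaces and fixed points}, Manuscripta Math. 110 (2003), 195--201.

\end{thebibliography}

\end{document}
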